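\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\rr}{\mathbb R}
\newcommand{\rt}{{\rr}^3}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\Om}{\Omega}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\numberwithin{equation}{section}

\title{On the large-distance behavior of large axi-symmetric steady solutions of the Navier-Stokes equations in 3D exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the optimal decay $O(|x|^{-1})$ for steady axi-symmetric swirl-free flows with finite Dirichlet integral whose vorticity has one sign on some sphere. The data may be arbitrarily large. For two further classes of large flows we also determine the leading term at infinity.
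\end{abstract}

\section{Introduction}\label{intro}

The subject of this paper is the far field of steady viscous flows driven by large data. We study smooth solutions of
\be\label{nse}
\left.\begin{array}{rcl}
-\Delta u +u\nabla u +\nabla p & = & 0\,,\\
\div u & = & 0
\end{array}\right\} \qquad \mbox{in $\rt\setminus B_{R_0}$}
\ee
which belong to the class introduced by Leray \cite{Leray}:
\be\label{leray}
\int_{|x|>R_0}|\nabla u|^2<\infty\,,\qquad u(x)\to0\quad\mbox{as $|x|\to\infty$.}
\ee
We call them $D$-solutions. No condition is imposed at $\partial B_{R_0}$. The pressure of a $D$-solution has a limit at infinity, which we take to be zero.

The scaling of the equations suggests the bound
\be\label{decay}
|u(x)|\le \frac{C_*}{R_0+|x|}\,.
\ee
When $C_*$ is small, the far field is known. Let
\be\label{force}
T=pI+u\otimes u-\nabla u-(\nabla u)^t\,,\qquad b=\int_{\partial B_{R}}Tn
\ee
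be the momentum flux tensor and the net force; $b$ does not depend on $R\ge R_0$. Let $U^b$ be the Landau solution, that is, the $(-1)$-homogeneous solution driven by the point force $b\,\delta(x)$. Korolev and \v Sver\'ak \cite[Theorem 1]{KS} proved that for each $\alpha\in(1,2)$ there is $\ve_0(\alpha)>0$ such that every solution of \eqref{nse}, \eqref{decay} with $C_*\le\ve_0(\alpha)$ satisfies
\be\label{landau}
u(x)=U^b(x)+O(|x|^{-\alpha})\qquad\mbox{as $|x|\to\infty$.}
\ee
For large data there are two open problems, both discussed in \cite{KS}. Does \eqref{leray} imply \eqref{decay}? Does \eqref{decay} imply \eqref{landau}? We answer these questions for some classes of axi-symmetric flows which are defined by signs and not by size.

We use cylindrical coordinates $r,\theta,z$. A field $u$ is axi-symmetric if $u_r,u_\theta,u_z$ do not depend on $\theta$, and swirl-free if also $u_\theta=0$. It is mirror-symmetric if it is invariant under the reflection $z\to-z$. We set
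$$
\omega=\curl u\,,\qquad \Om=\frac{\omega_\theta}{r}=\frac{\partial_zu_r-\partial_ru_z}{r}\,,\qquad \Om_-=\max(-\Om,0)\,,
$$
and
\be\label{M}
M=\limsup_{|x|\to\infty}\Big(|x|^3\,\Om_-+|x|^2\,\frac{|u_\theta|}{r}\Big)\,.
\ee
Our main results are the following two theorems.

\begin{Theorem}\label{jet}
Let $u$ be an axi-symmetric $D$-solution.

\noindent{\rm(i)} If $u$ is swirl-free and $\omega_\theta$ does not change sign on some sphere $\partial B_{R_1}$, $R_1\ge R_0$, then $u$ satisfies \eqref{decay} for some $C_*$.

\noindent{\rm(ii)} More generally, \eqref{decay} holds for some $C_*$ if and only if $M<\infty$. In that case, with an absolute constant $c$,
\be\label{energy}
\limsup_{R\to\infty}\frac1R\int_{R_0<|x|<R}|u|^2\le c\,(|b|+M+M^2)\,.
\ee

\noindent{\rm(iii)} For each $\alpha\in(1,2)$ there is $\ve(\alpha)>0$ such that $|b|+M\le\ve(\alpha)$ implies \eqref{landau}. In the situation of {\rm(i)} it is enough that $|b|\le\ve(\alpha)$.
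\end{Theorem}

Part (i) describes a single jet. For two opposite jets we obtain the leading term with no smallness condition at all.

\begin{Theorem}\label{pair}
Let $u$ be a swirl-free, mirror-symmetric $D$-solution such that $z\,\omega_\theta\ge0$ on some sphere $\partial B_{R_1}$, $R_1\ge R_0$. Then $b=0$ and
\be\label{stokes}
u(x)=\Big(c_1+c_2\frac{z^2}{|x|^2}\Big)\frac{x}{|x|^3}+c_3\frac{e_z\times x}{|x|^3}+O\big(|x|^{-3}\log|x|\big)
\ee
for some constants $c_1,c_2$, with $c_3=0$.
\end{Theorem}

Thus two opposite jets of any strength eventually lose all of their momentum. If \eqref{decay} is assumed, with an arbitrary constant, then one-sided information on the axis alone is sufficient.

\begin{Theorem}\label{axis}
For each $C_*>0$ and $\alpha\in(1,2)$ there is $\ve=\ve(C_*,\alpha)>0$ with the following property. Let $u$ be an axi-symmetric solution of \eqref{nse}, \eqref{decay}, possibly with swirl, and let $P=\limsup_{|z|\to\infty}z^2p(ze_z)$. If $P\le\ve$, then \eqref{landau} holds. If $P\le0$, then $b=0$ and \eqref{stokes} holds for some $c_1,c_2,c_3$. We have $P\le0$ whenever $z\,\Om(ze_z)\le0$ for large $|z|$.
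\end{Theorem}

The last statement covers the sign opposite to that of Theorem~\ref{pair}, where the fluid arrives along the axis and leaves in a fan.

The sign conditions have to be checked on one sphere only, and they hold for natural families of arbitrarily large forces.

\begin{Corollary}\label{forces}
Let $f\in C_c^\infty(\rt)$ be swirl-free, and consider \eqref{nse} in all of $\rt$ with the right-hand side $f$.

\noindent{\rm(a)} If $(\curl f)_\theta\ge0$, every swirl-free $D$-solution is $O(|x|^{-1})$.

\noindent{\rm(b)} If $f$ is mirror-symmetric and $z(\curl f)_\theta\ge0$, every swirl-free, mirror-symmetric $D$-solution satisfies \eqref{stokes}.

\noindent In both cases such solutions exist, and they satisfy $\int|\nabla u|^2=\int f\cdot u$.
\end{Corollary}

For example, let $F(r,z)$ be smooth, compactly supported, even in $z$ and non-increasing in $r$. Then (a) applies to $\lambda Fe_z$ and (b) applies to $\lambda zFe_z$, for every $\lambda>0$.

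\begin{Remark}
{\rm The rate in Theorem~\ref{jet} is optimal when $b\ne0$, see Lemma~\ref{expansion}. Our results do not settle the two problems in general, even for axi-symmetric flows. In particular, we do not identify the leading term in Theorem~\ref{jet} when $b$ is large.}
\end{Remark}

Solutions satisfying \eqref{decay} were constructed for small data by Finn \cite{Finn}; see \cite{Galdi} for the later theory and \cite{NP,KS} for their asymptotics. \v Sver\'ak \cite{Sverak} showed that all smooth $(-1)$-homogeneous solutions in $\rt\setminus\{0\}$ are Landau solutions, and conjectured the same for all solutions bounded by $C/|x|$. Kwon and Tsai \cite{KT} gave numerical evidence against axi-symmetric bifurcation from Landau's family. Shi and Zhang \cite{SZ} recently obtained rigidity results under assumptions of rotated self-similarity. The corresponding rigidity problem in dimensions $n\ge4$ is solved in \cite{BGLWX}. For axi-symmetric $D$-solutions, existence and Liouville theorems are proved in \cite{KPR1,KPR2}, and decay estimates slower than \eqref{decay} in \cite{Weng,WY}. We know of no published result that derives \eqref{decay} from \eqref{leray} and a sign condition.

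The proof of Theorem~\ref{jet} runs as follows. The vorticity is a superposition of coaxial rings, and the Bernoulli function $H=p+\frac12|u|^2$ at the point $-Re_z$ is given, up to small errors, by
$$
4\pi H(-Re_z)=K-\frac{b\cdot e_z}{R^2}\,,
$$
where $K$ is a quadratic form in the vorticity. This form is indefinite, but its kernel is positive. When all rings have the same orientation, $K$ therefore controls the mean kinetic energy in $B_R$. The same orientation makes $H$ monotone along the axis, so that $H(-Re_z)\le0$. Hence $K$ is at most about $|b|R^{-2}$, which is \eqref{energy}.

Several ingredients have precedents. Weighted identities for $H$ were used by Frehse and R\r u\v zi\v cka \cite{FR}. The monotonicity of $H$ along curves of zero vorticity is central to Amick's work on plane flows \cite{Amick}. Signs of symmetrized kernels were exploited for the time-dependent Euler equations in \cite{ISG} and, for opposite vortex rings, in \cite{CJ}. A slow loss of momentum in jets was found by formal asymptotics, for a jet leaving a wall, in \cite{Schneider}.

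Section~\ref{prelim} collects the standard facts we need. Section~\ref{rings} proves the positivity of $K$. The theorems are proved in Section~\ref{infinity}.

\section{Preliminaries}\label{prelim}

We write $c$ for absolute constants and $C$ for constants which may depend on the solution. A $D$-solution belongs to $L^6$, and $p$ and all derivatives of $u$ tend to zero at infinity \cite[Chapter X]{Galdi}.

The momentum equation can be written as
\be\label{bern}
\nabla H=u\times\omega-\curl\omega\,,\qquad H=p+\tfrac12|u|^2\,.
\ee
For an axi-symmetric solution, $\Om$ is a smooth function of $r^2$ and $z$ which tends to zero at infinity. On the axis both $u$ and $\omega$ are parallel to $e_z$, and $(\curl\omega)_z=r^{-1}\partial_r(r^2\Om)=2\Om$. Hence
\be\label{Haxis}
\partial_zH=-2\Om\qquad\mbox{on the axis.}
\ee

We identify a function $F(r,z)$ with a function of $y\in\rr^5=\rr^4\times\rr$ which is radial in the first factor, so that $\int_{\rr^5}F\,dy=\pi\int_{\rt}r^2F\,dx$. The Laplacian of $\rr^5$ becomes $\Delta_5=\partial_r^2+\frac3r\partial_r+\partial_z^2$. For swirl-free solutions
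\be\label{vort}
-\Delta_5\Om+u_r\partial_r\Om+u_z\partial_z\Om=0\,.
\ee
This equation has smooth coefficients in $\rr^5$ and obeys the maximum principle.

The following standard lemma reduces pointwise bounds to bounds for the kinetic energy.

\begin{Lemma}\label{local}
Let $u$ be a smooth solution of the Navier-Stokes equations in $\bar B_2$ with $\|u\|_{L^2(B_2)}\le m\le m_0$. Then $|\nabla^ku(0)|\le c(k,m_0)\,m$ for $k=0,1,\dots$
\end{Lemma}

\begin{proof}
Let $1\le s<t\le2$, and let $\zeta\in C_c^\infty(B_t)$ satisfy $\zeta\ge0$, $\zeta=1$ in $B_s$ and $|\nabla\zeta|\le c/(t-s)$. The Bogovskii operator in $B_t$ gives a field $w$ vanishing on $\partial B_t$ with $\div w=u\cdot\nabla\zeta$ and $\|\nabla w\|_q\le c\|u\|_q/(t-s)$ for $q=2,3$. All norms are taken in $B_t$. Testing the equation with $\zeta u-w$ we get
$$
\int_{B_s}|\nabla u|^2\le\frac{c}{t-s}\big(\|\nabla u\|_2\|u\|_2+\|u\|_3^3\big)\,.
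$$
Since $\|u\|_3^3\le c(m^{3/2}\|\nabla u\|_2^{3/2}+m^3)$, the right-hand side is at most
$$
\frac12\int_{B_t}|\nabla u|^2+c(m_0)\,m^2(t-s)^{-4}\,.
$$
The usual iteration gives $\|u\|_{H^1(B_1)}\le c(m_0)m$. This bound is subcritical, and the interior estimates for the Stokes system (see \cite{ST}) finish the proof.
\end{proof}

By the scaling $u_\lambda(x)=\lambda u(\lambda x)$, the bound \eqref{decay} therefore implies
\be\label{der}
|\nabla^ku|+|x|\,|\nabla^kp|\le c(k,C_*)\,|x|^{-1-k}\qquad\mbox{for $|x|\ge2R_0$.}
\ee
Thus the family $u_\lambda$, $\lambda\to\infty$, is precompact in $C^\infty_{\rm loc}(\rt\setminus\{0\})$. Also, since $R_0$ may be enlarged, the theorem of \cite{KS} shows that
\be\label{small}
\limsup_{|x|\to\infty}|x|\,|u(x)|<\tfrac12\ve_0(\alpha)\qquad\mbox{implies \eqref{landau}.}
\ee

\begin{Lemma}\label{expansion}
If $u$ is an axi-symmetric solution of \eqref{nse} and $|x|\,u(x)\to0$, then $b=0$ and \eqref{stokes} holds for some $c_1,c_2,c_3$.
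\end{Lemma}

\begin{proof}
Lemma~\ref{local} gives $|x|^2T\to0$, so $b=0$. By \eqref{small}, $u=O(|x|^{-7/4})$. Let $\eta$ be a smooth radial function which vanishes near $\bar B_{R_0}$ and equals $1$ near infinity. The field $w=\eta u-\nabla\Delta^{-1}(u\cdot\nabla\eta)$ is div-free, tends to zero, and solves the Stokes system in $\rt$ with the right-hand side $g-\div F$, where
$$
F=\eta\,u\otimes u\,,\qquad g=T\nabla\eta-\div(u\otimes\nabla\eta+\nabla\eta\otimes u)\,.
$$
Here $g$ has compact support and $\int g=b=0$. Hence $w=G*g-\nabla G*F$, where $G$ is the Stokes fundamental solution. From $F=O(|x|^{-7/2})$ we get $u=O(|x|^{-2})$, and so $F=O(|x|^{-4})$. Expanding the convolutions we obtain
$$
u_i=a\,x_i|x|^{-3}+S_{jk}\partial_kG_{ij}+O(|x|^{-3}\log|x|)\,,
$$
with a constant $a$ and a matrix $S$ invariant under rotations about the axis. Such a matrix is a combination of $I$, $e_z\otimes e_z$ and the generator of these rotations. This gives \eqref{stokes}.
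\end{proof}

\section{The Interaction of Vortex Rings}\label{rings}

This section is purely kinematic. Let $\Om$ be any smooth axi-symmetric function with $r\Om\in L^2(\rt)$. We denote by $v=v[\Om]$ the unique div-free field in $L^6(\rt)$ with $\curl v=r\Om\,e_\theta$. It is smooth and swirl-free, and
\be\label{BS}
\|v\|_{L^6}\le c\,\|r\Om\|_{L^2}\,.
\ee
For vector fields $X,v,w$ we define
$$
k_X(v,w)=\tfrac12\,(v\cdot w)\div X-\tfrac12\,(v\otimes w+w\otimes v):\nabla X\,.
$$
If $v,w$ are div-free and there are no boundary terms, integration by parts gives
\be\label{parts}
2\int k_X(v,w)=-\int X\cdot(v\times\curl w+w\times\curl v)\,.
\ee
We will use a regularized point source on the axis. For $R>0$ and $0\le\delta\le R$ let
\be\label{X}
x_0=-Re_z\,,\quad s=|x-x_0|\,,\quad \vf=(s^2+\delta^2)^{-3/2}\,,\quad X=\vf\,(x-x_0)\,.
\ee
The field $X$ is a gradient. For $\delta>0$ the function $\div X=3\delta^2(s^2+\delta^2)^{-5/2}$ has integral $4\pi$, and it concentrates at $x_0$ as $\delta\to0$.

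\begin{Lemma}\label{positive}
Let $v=v[\Om]$, and assume one of the following.

\noindent{\rm(a)} $\Om\ge0$, $\delta>0$, and $K=\int_{\rt}k_X(v,v)$.

\noindent{\rm(b)} $\Om$ is odd in $z$, $z\Om\ge0$, $\delta=0$, and $K=-\int_{z>0}X\cdot(v\times\curl v)$.

\noindent Then
\be\label{pos1}
\int_{B_L}|v|^2\le c\,L^3K\qquad\mbox{for all $L\ge R$.}
\ee
Moreover, in case {\rm(a)}
\be\label{pos2}
\Big(\int_{\rt}\vf\,r^2\Om\,dx\Big)^2\le c\,K\,,
\ee
and in case {\rm(b)}
\be\label{pos3}
\sum_{2^j\le R}\Big(2^{-3j}\int_{2^{j-1}<|x|<2^j}z\,r^2\Om\,dx\Big)^2\le c\,R^2K\,.
\ee
\end{Lemma}

\begin{proof}
We have $\nabla X\in L^{3/2}(\rt)$ in case (a) and $X\in L^3(\{z>0\})$ in case (b). By \eqref{BS}, $K$ is finite and depends continuously on $r\Om\in L^2$. We may therefore multiply $\Om$ by radial cut-off functions and assume that it has compact support. Let
$$
\Psi(y)=\frac1{8\pi^2}\int_{\rr^5}\frac{\Om(y')}{|y-y'|^3}\,dy'\,,
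$$
so that $-\Delta_5\Psi=\Om$. Then
\be\label{stream}
v_r=-r\partial_z\Psi\,,\qquad v_z=2\Psi+r\partial_r\Psi\,,\qquad v\times\curl v=-\Om\,\nabla(r^2\Psi)\,.
\ee
Let $y_0\in\rr^5$ correspond to $x_0$. Put $D=\rr^5$ in case (a) and $D=\rr^5\cap\{z>0\}$ in case (b). By \eqref{parts} and \eqref{stream},
\be\label{K5}
\pi K=\int_D\vf\,\Om\,A\Psi\,dy\,,\qquad A=2+(y-y_0)\cdot\nabla_y\,.
\ee
In what follows a prime denotes evaluation at $y'$, and $a=|y-y'|^2$. We have
$$
(y-y_0)\cdot\nabla_y\,a=a+s^2-s'^2\,.
$$

\emph{Case} (a). The last formula gives
$$
A\,a^{-3/2}=\tfrac12\,a^{-3/2}-\tfrac32\,(s^2-s'^2)\,a^{-5/2}\,.
$$
Both terms are locally integrable. We insert this in \eqref{K5} and symmetrize in $y,y'$:
$$
\pi K=\frac12\int_D\vf\,\Om\Psi+\frac3{32\pi^2}\iint_{D\times D}\Om\Om'\,(\vf'-\vf)(s^2-s'^2)\,a^{-5/2}\,.
$$
Since $\vf$ is a decreasing function of $s$, the double integral is non-negative.

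\emph{Case} (b). Now $\Psi=\frac1{8\pi^2}\int_D\Om'\,(a^{-3/2}-\bar a^{-3/2})\,dy'$, where $\bar a=a+4zz'\ge a$. We have
$$
(y-y_0)\cdot\nabla_y\,\bar a=a+s^2-s'^2+4(z+R)z'=\bar a+s^2-s'^2+4Rz'\,.
$$
The same calculation gives
\begin{align*}
\pi K&=\frac12\int_D\vf\,\Om\Psi+\frac3{32\pi^2}\iint_{D\times D}\Om\Om'\,(\vf'-\vf)(s^2-s'^2)\,(a^{-5/2}-\bar a^{-5/2})\\
&\qquad+\frac{3R}{4\pi^2}\iint_{D\times D}\Om\Om'\,\vf\,z'\,\bar a^{-5/2}\,,
\end{align*}
and all three terms are non-negative. If $y,y'\in D$ and $|y|,|y'|<2^j\le R$, then $\vf\ge(2R)^{-3}$, $\bar a\le4^{j+1}$ and $z'\ge2^{-j}zz'$. Restricting the last integral to pairs of points in the same dyadic shell, we obtain \eqref{pos3}.

In both cases we have shown that
\be\label{Kenergy}
2\pi K\ge\int_D\vf\,\Om\Psi=\int_D\vf\,|\nabla\Psi|^2+\frac12\int_D(-\Delta_5\vf)\,\Psi^2\,.
\ee
There is no boundary term in case (b), because $\Psi$ is odd in $z$. Note that $-\Delta_5\vf=15\delta^2(s^2+\delta^2)^{-7/2}\ge0$. In case (a) this function has integral $8\pi^2$, and $\int\vf\,\Om=\int(-\Delta_5\vf)\Psi$. Thus \eqref{pos2} follows from \eqref{Kenergy} and the Cauchy-Schwarz inequality.

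It remains to prove \eqref{pos1}. Let $\bar\Psi$ be the mean of $\Psi$ over the ball $\{|y|<2L\}$ in $\rr^5$. In case (b) we have $\bar\Psi=0$. In case (a),
$$
0\le\bar\Psi\le c\int\frac{\Om\,dy}{(L+|y|)^3}\le c\int\vf\,\Om\,dy\le c\,K^{1/2}\,.
$$
By \eqref{stream}, Hardy's inequality in $\rr^4$ and Poincar\'e's inequality,
$$
\int_{B_L}|v|^2dx\le c\int_{|y|<L}\Big(|\nabla\Psi|^2+\frac{\Psi^2}{r^2}\Big)dy\le c\int_{|y|<2L}|\nabla\Psi|^2dy+c\,L^3\bar\Psi^2\,.
$$
Since $\vf\ge(4L)^{-3}$ for $|y|<2L$, estimate \eqref{pos1} follows from \eqref{Kenergy}.
\end{proof}

\section{Analysis at Infinity}\label{infinity}

\begin{proof}[{\rm\bf Proof of Theorem \ref{jet}}]
We start with (ii). Both $\omega_\theta$ and $u_\theta$ vanish on the axis, so \eqref{der} shows that \eqref{decay} implies $M<\infty$. Conversely, assume $M<\infty$ and fix $m>M$.

\emph{Step 1: decomposition.} Choose a smooth radial function $\eta\ge0$ which equals $1$ near infinity and is supported where $\Om\ge-m|x|^{-3}$. Let
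$$
\Om^*=\eta\,(\Om+m|x|^{-3})\ge0\,,\qquad v=v[\Om^*]\,,\qquad w=u-u_\theta e_\theta-v\,.
$$
Near infinity $\curl w=-m\,r|x|^{-3}e_\theta$. The $(-1)$-homogeneous field $S$ given by \eqref{stream} with $\Psi=\frac12|x|^{-1}$ has $\curl S=r|x|^{-3}e_\theta$. Therefore $w+mS$ is div-free, curl-free and in $L^6$ near infinity. Such a field is $O(|x|^{-2})$, and its gradient is $O(|x|^{-3})$. We can thus fix $R_2$ so that in $E=\{|x|>R_2\}$ we have $\eta=1$ and
\be\label{w}
|w|+|x|\,|\nabla w|\le\frac{c\,m}{|x|}\,,\qquad |u_\theta|\le\frac{m\,r}{|x|^2}\,.
\ee

\emph{Step 2: the momentum balance.} Let $R>4R_2$, and let $X$ be given by \eqref{X} with $\delta>0$. In $\bar B_{R_2}$ we have $X=X(0)+O(R^{-3})$, $\nabla X=O(R^{-3})$ and $|X(0)|\le R^{-2}$. Here and below the $O$-terms are uniform in $\delta$. Since $\div T=0$, $T\to0$ and $X=O(|x|^{-2})$ at infinity,
$$
\int_ET:\nabla X=-b\cdot X(0)+O(R^{-3})\,.
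$$
The matrix $\nabla X$ is symmetric and $u$ is div-free, so
$$
T:\nabla X=H\div X-k_X(u,u)-2\div\big(u\nabla X-u\div X\big)\,.
$$
The last term contributes $O(R^{-3})$ to the integral. By \eqref{Haxis},
$$
H(x_0)=-2\int_{-\infty}^{-R}\Om(ze_z)\,dz\le mR^{-2}\,.
$$
For the given $R$ we choose $\delta$ so small that $\int_EH\div X\le4\pi H(x_0)+R^{-3}$. Then
\be\label{upper}
\int_Ek_X(u,u)\le(4\pi m+|b|)\,R^{-2}+O(R^{-3})\,.
\ee

\emph{Step 3: the error terms.} Let $K=\int_{\rt}k_X(v,v)=\int_Ek_X(v,v)+O(R^{-3})$. Since $e_\theta$ is an eigenvector of $\nabla X$ with the eigenvalue $\vf$,
$$
k_X(u,u)=k_X(v,v)+2k_X(v,w)+k_X(w,w)+u_\theta^2\big(\tfrac12\div X-\vf\big)\,.
$$
We have $\div X\ge0$. Also $\int_E\vf\,u_\theta^2\le c\,m^2R^{-2}$, by \eqref{w} and $r\le\min(s,|x|)$.

To estimate the terms with $w$, write $X=X_1+X_2$ with $X_1=\zeta X$. Here $\zeta$ is a standard cut-off function equal to $1$ for $s<R/4$ and supported in $\{s<R/2\}\subset E$. Then $|\nabla X_2|\le c(R+|x|)^{-3}$. Using \eqref{w} and \eqref{pos1} with $L=2^jR$, $j\ge0$, we find
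$$
\int_E|k_{X_2}(v,w)|\le c\sum_LL^{-3}(L^3K)^{1/2}\,mL^{1/2}\le c\,mR^{-1}K^{1/2}\,,
$$
and similarly $\int_E|k_{X_2}(w,w)|\le c\,m^2R^{-2}$.

For $X_1$ we use \eqref{parts}. In $\{s<R/2\}$ we have $|w_z|\le cm/R$, $|w_r|\le cmr/R^2$ and $|\curl w|\le cms/R^3$. Hence
\begin{align*}
|X\cdot(w\times\curl v)|&=r\Om^*\,|w_rX_z-w_zX_r|\le c\,mR^{-1}\vf\,r^2\Om^*\,,\\
|X\cdot(v\times\curl w)|&\le c\,mR^{-3}s^{-1}|v|\,,\\
|X\cdot(w\times\curl w)|&\le c\,m^2R^{-4}s^{-1}\,.
\end{align*}
By \eqref{pos2} and \eqref{pos1}, the first two expressions have integrals over $\{s<R/2\}$ at most $c\,mR^{-1}K^{1/2}$. The third has integral at most $c\,m^2R^{-2}$.

\emph{Step 4: conclusion.} Combining these estimates with \eqref{upper} we get
$$
R^2K\le4\pi m+|b|+c\,m^2+c\,m\,(R^2K)^{1/2}+O(R^{-1})\,.
$$
Since $K$ is finite, $R^2K\le c(|b|+m+m^2)+O(R^{-1})$. Now \eqref{pos1} with $L=R$ and \eqref{w} give \eqref{energy} with $m$ in place of $M$, and we let $m\to M$.

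We apply Lemma~\ref{local}, after rescaling, in the ball of radius $|x|/2$ around $x$. This gives \eqref{decay}. When $|b|+M\le1$ it also gives
$$
\limsup_{|x|\to\infty}|x|\,|u(x)|\le c\,(|b|+M)^{1/2}\,.
$$
So (ii) is proved, and the first claim of (iii) follows from \eqref{small}.

In (i) we may assume $\Om\ge0$ on $\partial B_{R_1}$, since the reflection $z\to-z$ reverses the sign of $\Om$. The maximum principle for \eqref{vort} gives $\Om\ge0$ outside $B_{R_1}$. Hence $M=0$, and the remaining claims follow.
\end{proof}

In the next proof the plane of symmetry takes over the role of the negative half-axis.

\begin{proof}[{\rm\bf Proof of Theorem \ref{pair}}]
The function $\Om$ is odd in $z$. The maximum principle in $\{z>0,\ |x|>R_1\}$ gives $z\Om\ge0$ outside $B_{R_1}$. On the part of the plane $z=0$ outside $B_{R_1}$ we then have $\omega=0$ and, by \eqref{bern}, $\partial_rH=r\partial_z\Om\ge0$. Since $H\to0$ at infinity,
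\be\label{Hplane}
H\le0\qquad\mbox{for $z=0$, $r\ge R_1$.}
\ee

Let $\eta\ge0$ be smooth and radial, with $\eta=0$ in $B_{R_1}$ and $\eta=1$ outside $B_{2R_1}$. Set $v=v[\eta\Om]$ and $w=u-v$. As in Step 1 above, $w=O(|x|^{-2})$. Let $X$ be given by \eqref{X} with $\delta=0$. In $\{z\ge0\}$ it is div-free and curl-free, with $|X|\le R^{-2}$ and $X_z>0$. By \eqref{bern},
$$
X\cdot(u\times\omega)=\div(HX+\omega\times X)\,.
$$
We integrate over $E_+=\{z>0,\ |x|>2R_1\}$. There is no contribution from infinity, and the hemisphere contributes $O(R^{-2})$. Using \eqref{Hplane} we get
$$
-\int_{E_+}X\cdot(u\times\omega)\le\int_{z=0,\ r>2R_1}HX_z+CR^{-2}\le CR^{-2}\,.
$$
Since $w,\omega\in L^2(E_+)$, replacing $u$ by $v$ changes the integral by $O(R^{-2})$. The integral of $X\cdot(v\times\curl v)$ over the half-ball is also $O(R^{-2})$. Hence the quantity $K$ of Lemma~\ref{positive}(b) satisfies $K\le CR^{-2}$, with $C$ independent of $R$.

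By \eqref{pos1} and Lemma~\ref{local}, $u$ satisfies \eqref{decay}. Letting $R\to\infty$ in \eqref{pos3}, we see that the series converges, and therefore
$$
L^{-3}\int_{L<|x|<2L}z\,r^2\Om\,dx\to0\qquad\mbox{as $L\to\infty$.}
$$
This expression is scale-invariant and its integrand is non-negative. It follows that every limit $U$ of $u_\lambda$ as $\lambda\to\infty$ is curl-free. Then $U$ is harmonic in $\rt\setminus\{0\}$ and bounded by $C/|x|$, so $U=e/|x|$ for a constant vector $e$. Since $\div U=0$, we have $e=0$. Thus $|x|\,u(x)\to0$, and Lemma~\ref{expansion} applies. Finally, $c_3=0$ because $u_\theta=0$.
\end{proof}

\begin{proof}[{\rm\bf Proof of Corollary \ref{forces}}]
Swirl-free fields are exactly the fields invariant under all orthogonal maps fixing $e_z$. Leray's construction (see \cite[Chapter X]{Galdi}) can be carried out among the fields invariant under any closed subgroup of $O(3)$ which preserves $f$. This gives existence.

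For any swirl-free $D$-solution, equation \eqref{vort} holds in $\rr^5$ with the right-hand side $r^{-1}(\curl f)_\theta$. The maximum principle gives $\Om\ge0$ in case (a) and $z\Om\ge0$ in case (b). So Theorems \ref{jet} and \ref{pair} apply. By \eqref{der} the energy flux through $\partial B_R$ is $O(R^{-1})$, which gives the energy equality.
\end{proof}

Theorem~\ref{axis} rests on the following special case of \v Sver\'ak's conjecture. The argument for the swirl follows an idea of \cite{KNSS}. Related identities for integrals of the pressure along vertical lines are used in \cite{KPR2}.

\begin{Lemma}\label{liouville}
Let $u$ be a smooth axi-symmetric solution in $\rt\setminus\{0\}$ with $|u|\le C_*/|x|$ and $p\to0$ at infinity. If $p\le0$ on the axis, then $u=0$.
\end{Lemma}

\begin{proof}
The bounds \eqref{der} hold for all $x\ne0$. So the family $u_\lambda$, $\lambda>0$, is precompact, and its limits satisfy the same assumptions.

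We first show that $u_\theta=0$. The function $\Gamma=ru_\theta$ satisfies $|\Gamma|\le C_*r/|x|$ and
$$
-\Delta\Gamma+u\cdot\nabla\Gamma+\tfrac2r\,\partial_r\Gamma=0\qquad\mbox{for $r>0$.}
$$
Suppose $\sup\Gamma>0$. Rescale a maximizing sequence of points to the unit sphere and pass to the limit. For the limit solution, $\Gamma$ attains a positive maximum off the axis. By the strong maximum principle it is a positive constant, which contradicts $|\Gamma|\le C_*r/|x|$. The same applies to $-\Gamma$.

Now consider the $0$-homogeneous field
$$
Y=\frac{|x|}{r}\,e_r-\frac12\log\frac{|x|+z}{|x|-z}\;e_z\,.
$$
Direct calculation gives
$$
\partial_rY_r=-\frac{z^2}{|x|r^2}\,,\qquad\partial_zY_r=\partial_rY_z=\frac{z}{|x|r}\,,\qquad\partial_zY_z=-\frac1{|x|}\,.
$$
So $Y$ is div-free and curl-free off the axis, and the equations imply
$$
\div\big(pY+(u\cdot Y)u+\omega\times Y\big)=u\otimes u:\nabla Y=-\frac{(zu_r-ru_z)^2}{|x|\,r^2}\,.
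$$
Let $J(\rho)$ be the flux of $pY+(u\cdot Y)u+\omega\times Y$ through $\partial B_\rho$. It is bounded, by \eqref{der} and because $Y$ is integrable on the unit sphere. We integrate over a shell with the cylinder $r<\tau$ removed, and let $\tau\to0$. Since $u_r$ and $\omega$ are $O(r)$, only the pressure term survives on the cylinder. Hence
\be\label{virial}
\int_{\rho_1<|x|<\rho_2}\frac{(zu_r-ru_z)^2}{|x|\,r^2}\,dx
=2\pi\int_{\rho_1<|z|<\rho_2}|z|\,p(ze_z)\,dz+J(\rho_1)-J(\rho_2)\,.
\ee

As $p\le0$ on the axis, the integral on the left converges over all of $\rt$. It is scale-invariant, so every limit $U$ of $u_\lambda$ as $\lambda\to0$ or $\lambda\to\infty$ is parallel to $x$. For a div-free field parallel to $x$, the quantity $|x|^2|U|$ is constant along rays. The bound $C_*/|x|$ near the origin then forces $U=0$, and the associated pressure vanishes too. Therefore $J(\rho)\to0$ as $\rho\to0$ and as $\rho\to\infty$. Now \eqref{virial} shows that $u$ itself is parallel to $x$, and so $u=0$.
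\end{proof}

\begin{proof}[{\rm\bf Proof of Theorem \ref{axis}}]
We claim that for every $\kappa>0$ there is $\ve=\ve(C_*,\kappa)>0$ such that $P\le\ve$ implies $\limsup|x|\,|u(x)|<\kappa$. Suppose not. Then there are solutions $u_k$ with $P\le1/k$ and points $x_k$ with $|x_k|\,|u_k(x_k)|\ge\kappa/2$. We can take $\lambda_k=|x_k|$ so large that, in $\{|x|\ge\lambda_k/k\}$, the solution $u_k$ is defined and $z^2p_k\le2/k$ on the axis. By \eqref{der}, a subsequence of $\lambda_ku_k(\lambda_kx)$ converges to a non-zero solution satisfying the assumptions of Lemma~\ref{liouville}. This is a contradiction.

The first statement now follows from \eqref{small}, with $\kappa=\frac12\ve_0(\alpha)$. If $P\le0$, the claim gives $|x|\,u(x)\to0$, and Lemma~\ref{expansion} applies. Finally, if $z\,\Om(ze_z)\le0$ for large $|z|$, then by \eqref{Haxis} the function $H$ is non-decreasing in $|z|$ far out on both half-axes. It tends to zero, so $p\le H\le0$ there.
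\end{proof}

\begin{Remark}
{\rm In the situation of Theorem~\ref{jet}(i), every limit of $u_\lambda$ as $\lambda\to\infty$ is a swirl-free solution in $\rt\setminus\{0\}$ with vorticity of one sign and net force $b$. It is bounded by $C/|x|$, with $C$ depending only on $|b|$. We conjecture that $U^b$ is the only such solution. Lemma~\ref{positive} alone is unlikely to prove this, because the double integral which we discard is strictly positive for the Landau solutions.}
\end{Remark}

\end{document}
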